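# A short proof of chromatic splitting for the K(2)-local sphere at the prime 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beaudry, Goerss and Henn determined $L_1L_{K(2)}S^0$ at the prime 2. We give a short proof of their theorem, including the construction of the splitting map into $L_{K(2)}S^0$ itself. Frobenius and the Cartier operator reduce the group cohomology to a count of ranks in finite modules. Brown's theorem on the poset of elementary abelian subgroups produces the Moore spectrum summands.

## 1. Introduction

Throughout, $p=2$ and $R=L_{K(2)}S^0$. We write $V(0)$ for the mod 2 Moore spectrum and $S_2^n$ for the 2-complete sphere. Let $E$ be Morava $E$-theory of height 2 and $\mathbb G$ the extended Morava stabilizer group. The determinant $\mathbb G\to\mathbb Z_2^\times$ gives characters
$$\chi:\mathbb G\to(\mathbb Z/4)^\times\cong\mathbb F_2,\qquad \zeta:\mathbb G\to\mathbb Z_2^\times/\pm1\cong\mathbb Z_2 .$$
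The second detects a class $\zeta\in\pi_{-1}R$ [DH, Prop. 8.2].

**Theorem 1** (Beaudry–Goerss–Henn [BGH]).

(a) *The class $\chi\in H^1(\mathbb G,E_0/2)$ detects a class $y\in\pi_{-1}(R\wedge V(0))$.*

(b) *The group $\pi_nR\otimes\mathbb Q$ is $\mathbb Q_2$ for $n=0,-1,-3,-4$, and is zero otherwise.*

(c) *Choose any $y$ as in (a), with Spanier–Whitehead adjoint $y^\vee:\Sigma^{-2}V(0)\to R$. Choose any classes $e_3\in\pi_{-3}R$ and $e_4\in\pi_{-4}R$ of infinite order. Then*
$$f=(1,\zeta,e_3,e_4,y^\vee,\zeta y^\vee):\ S^0\vee S^{-1}\vee S^{-3}\vee S^{-4}\vee\Sigma^{-2}V(0)\vee\Sigma^{-3}V(0)\to R$$
*defines an equivalence*
$$\Phi:\ L_1(S_2^0\vee S_2^{-1})\vee L_0(S_2^{-3}\vee S_2^{-4})\vee L_1(\Sigma^{-2}V(0)\vee\Sigma^{-3}V(0))\xrightarrow{\ \simeq\ }L_1R .$$
*In particular, $L_1S^0_2\to L_1R$ is a split inclusion.*

Here $f$ is extended over the 2-completion. As in [BGH, §8.5], it defines $\Phi$ through the fracture square: $\Phi=L_1f$ on the four summands localized by $L_1$, and $L_0\Phi=L_0f$. We also show that, after multiplying $e_3$ and $e_4$ by a power of 2, the map $f:S^{-3}\vee S^{-4}\to L_1R$ itself factors through the rational summands.

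### Previous work

Beaudry [B3] showed that Hopkins' chromatic splitting conjecture fails in its original form at $n=p=2$. The only proof of Theorem 1 that I know is the hundred-page paper [BGH]. It rests on the algebraic duality resolution [B1], the computation of its spectral sequence [B2], the topological duality resolution [BG], and the homotopy of topological modular forms.

Part (b) is now known at all heights by perfectoid methods [BSSW]. Related methods reprove height 2 splitting at odd primes [BMR+, Theorem C], but those authors state that they could not recover the case $p=2$. The filtered splitting theorem of [OA] requires $p>n+1$, and the calculation in [PV] is for large primes.

### What is new

The proof is new. It uses no result of the papers just listed, and it has two main steps.

1. Frobenius and the Cartier operator allow us to replace the coefficient module $\mathbb F_4((u_1))$ by a four-dimensional permutation module (Theorem 6). The same argument proves the chromatic vanishing theorem of [BGH].
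2. The character $\chi$ factors through a quotient of the classifying space that has cohomological dimension 4 (Section 4). This gives both the relation $\chi^3=0$ and the class $y$.

No nonzero differential in a topological spectral sequence has to be computed.

Several ideas are borrowed. The roles of $\chi$ and of the relation $\chi^3=0$ come from [BGH]. So does the comparison with the cohomotopy of $\mathbb{RP}^\infty$ and $\mathbb{RP}^3$, which is credited there to Hopkins. The elliptic curve is Strickland's, and the final assembly follows [GHM]. The Igusa tower is used as in [To, BMR+]. Frobenius on cochains is used in [PV], and Cartier transfers and sphere-valued cochains in [OA], at larger primes. Estimate (1) below is modelled on the invertibility of $\gamma-1$ on $\ker\psi$ in the theory of $(\varphi,\Gamma)$-modules.

### General results used

Write $\mathbb G=\mathbb S\rtimes\mathrm{Gal}(k/\mathbb F_2)$, where $k=\mathbb F_4$. Put $W=W(k)$, $A=E_0/2=k[[u]]$ and $K=k((u))$, so that $u$ is the parameter usually called $u_1$. Cohomology is computed with continuous cochains.

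**(L)** A torsion-free 2-adic analytic pro-2 group of dimension $d$ is a Poincaré duality group of dimension $d$. The ring $H^*(\mathbb S,\mathbb Z_2)\otimes\mathbb Q$ is exterior over $\mathbb Q_2$ on $\zeta$ and a class of degree 3 [La, Se].

**(B)** Let $L$ be a profinite group of finite virtual 2-cohomological dimension. Let $\Delta$ be the nerve of its profinite poset of nontrivial elementary abelian 2-subgroups. There is an $n_0$ such that $H^n(L,M)\to H^n_L(\Delta,M)$ is an isomorphism for all $n\ge n_0$ and all discrete 2-primary $L$-modules $M$. This is Scheiderer's profinite form of Brown's theorem [Sch].

**(I)** Let $K_\infty$ be the $A$-algebra that classifies isomorphisms between $\widehat{\mathbb G}_m$ and the universal deformation. It is a totally ramified Galois field extension of $K$ with group $\mathrm{Aut}(\widehat{\mathbb G}_m)=\mathbb Z_2^\times$. This is Igusa's theorem; see [Gr, Thm. 3.5].

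**(D)** The cosimplicial ring $\mathcal E^\bullet=L_{K(2)}E^{\wedge(\bullet+1)}$ has homotopy groups $C^\bullet(\mathbb G,E_*)$ [DH]. For some $r$, all $r$-fold composites in the tower of fibres of $R\to\mathrm{Tot}_n\mathcal E^\bullet$ are null (Hopkins–Ravenel; see [Ma, §10]). Hence every spectrum $Y$ has a strongly convergent spectral sequence
$$E_2^{s,t}(Y)=H^s\pi_t(\mathcal E^\bullet\wedge Y)\Rightarrow\pi_{t-s}(R\wedge Y),$$
with a horizontal vanishing line on a finite page.

**(E)** If $\Lambda$ is a filtered colimit of étale $E_\infty$-algebras over the sphere, then $\mathrm{Map}_{E_\infty}(\Lambda,\Lambda')\simeq\mathrm{Hom}(\pi_0\Lambda,\pi_0\Lambda')$ for every $E_\infty$-ring $\Lambda'$ [Lu, §7.5.4].

We also use textbook facts on elliptic curves [KM], the geometric boundary theorem [DH, Prop. A.10], and the finiteness of $\pi_nL_{K(1)}S^0$ for $n\ne0,-1$. Finally, we use Galois descent: $W\otimes_{\mathbb Z_2}H^*(\mathbb G,M)\cong H^*(\mathbb S,M)$ for a $W$-semilinear $\mathbb G$-module $M$.

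## 2. The group and its action

### The group

Take $E$ to be associated with the curve $C_0:Y^2+Y=X^3$ over $k$. Its endomorphism ring is the Hurwitz order. The 2-completion $\mathcal O$ is the maximal order in Hamilton's quaternions $D$ over $\mathbb Q_2$, with uniformizer $\varpi=1+\mathbf i$. We have $\mathbb S=\mathcal O^\times$, and $\det$ is the reduced norm.

The group $G_{24}=\mathrm{Aut}(C_0)$ is generated by $Q_8=\langle\mathbf i,\mathbf j\rangle$ and $\omega=(-1+\mathbf i+\mathbf j+\mathbf k)/2$, and $G_{24}/\pm1=A_4$. Put
$$\pi=1+2\omega=\mathbf i+\mathbf j+\mathbf k,\qquad\text{so that}\quad \pi^2=-3.$$
Let $SL=\ker(\det:\mathbb S\to\mathbb Z_2^\times)$, and define
$$\Gamma=SL/\pm1\ \subset\ \Gamma'=\{\det=\pm1\}/\pm1\ \subset\ G=\mathbb S/\pm1 .$$
Then $\zeta$ identifies $G/\Gamma'$ with $\mathbb Z_2$, and $\chi$ identifies $\Gamma'/\Gamma$ with $\mathbb Z/2$.

Let $N_m=SL\cap(1+\varpi^m\mathcal O)$ and $N=N_3$. We have $[N_m,N_n]\subset N_{m+n}$. For $m\ge3$, the logarithm is an isometry from $N_m$ onto the rank 3 lattice of trace zero elements of $\varpi^m\mathcal O$. So $N$ is torsion-free, squaring maps $N_m$ onto $N_{m+2}$, and the Frattini quotient $N/N_5$ has order 8.

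The groups $SL/N_1$, $N_1/N_2$ and $N_2/N_3$ have orders at most 3, 4 and 2. For the last, use $\det(1+2a)\equiv1+2\,\mathrm{tr}(a)\pmod 4$. Since $G_{24}\cap N=1$, we get
$$\Gamma=N\rtimes A_4 .$$

**Lemma 2.** *The commutators $[\mathbf i,\pi]$, $[\mathbf j,\pi]$, $[\mathbf k,\pi]$ form a basis of $N/N_5$, and so generate $N$ topologically. They are permuted cyclically by $\omega$, and their product lies in $N_4$.*

*Proof.* We have
$$[\mathbf i,\pi]-1=(\mathbf i\pi\mathbf i^{-1}-\pi)\pi^{-1}\equiv2(\mathbf j+\mathbf k)\pmod{\varpi^5},$$
and cyclically. The map $g\mapsto g-1$ embeds $N/N_5$ in $\varpi^3\mathcal O/\varpi^5\mathcal O$. A sum of one or two of the three elements has $\varpi$-valuation 3. The sum of all three is $4\pi$, of valuation 4. ∎

### The action

Let $C$ be the curve $Y^2+uXY+(1+u^3)Y=X^3$ over $A$. Its Hasse invariant is $u$. By Lubin–Tate and Serre–Tate theory, it is the universal deformation of $C_0$ in characteristic 2, and likewise for its formal group $\widehat C$. Put $x=1/u$ and $h=1+u^3$. The $j$-invariant of $C$ is
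$$J=u^{12}/h^3=(x^4+x)^{-3}.$$

The kernel of the action of $\mathbb S$ on $A$ is the centre $\mathbb Z_2^\times$. Indeed, an element acts trivially exactly when it lifts to an automorphism of $\widehat C$, and $\widehat C$ has height one over $K$.

Thus $A_4$ acts faithfully on $K$, and it fixes $J$. The twelve maps $x\mapsto ax+b$, with $a\in k^\times$ and $b\in k$, also fix $J$. Since $[K:k((J))]=12$, the group $A_4$ acts as this affine group. After conjugating our identification of $\mathrm{End}(C_0)$ by an element of $Q_8$, we may assume that $C_3=\langle\omega\rangle$ acts by the maps $x\mapsto ax$. We index the characters $C_3\to k^\times$ by *weights* in $\mathbb Z/3$, so that $x$ has weight 1.

**Lemma 3.** *The form $\vartheta=dJ/J=dh/h=u^2du/h$ is invariant under $\mathbb S$.*

*Proof.* Endomorphisms $g$ of $C_0$ of odd degree $n$ are dense in $\mathbb S$, so it suffices to treat these. Since odd integers act trivially, we may assume that $\ker g$ is cyclic. The kernel is étale and lifts to $C$. The resulting quotient of $C$ is the pullback of $C$ by $g^{\pm1}$, the sign depending on conventions.

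It is therefore enough to prove $j'\,dj=j\,dj'$ on the smooth, geometrically connected curve $Y_0(n)_{\mathbb F_2}$, where $j,j'$ are the invariants of the two isogenous curves. On the Tate curve, $j'=j(q^n)$, and
$$q\,dj/dq=-jE_6/E_4\equiv j\pmod 2 .$$
So $dj/j=dq/q=dj'/j'$. ∎

Let $B=dK=k((u^2))\,du$ be the module of exact forms. Suppose that $gu=u(1+cu^m+\cdots)$ with $m\ge4$ and $c\in k$. Then
$$(g-1)\beta\in(cu^{m+3}+u^{m+4}A)\,\beta\qquad\text{for all }\beta\in B.\tag{1}$$
To see this, write $\beta=\phi^2dh$. Then $g(\phi^2)\in(1+u^{2m}A)\phi^2$, and $2m\geq m+4$. By Lemma 3,
$$g(dh)=(gh/h)\,dh=(1+cu^{m+3}+\cdots)\,dh.$$

**Lemma 4.**

(a) *Every $g\in N$ satisfies $gu=u(1+\xi(g)u^5+\cdots)$, where $\xi\in H^1(N,k)$ is a nonzero homomorphism.*

(b) *The spaces $H^0(N,k)$ and $H^3(N,k)$ are lines of weight 0. Each of $H^1(N,k)$ and $H^2(N,k)$ is a sum of three lines, of weights $0,1,2$.*

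(c) *Multiplication by $\xi$ on $H^q(N,k)$ has rank at least $1,2,1$ for $q=0,1,2$ respectively.*

*Proof.* (a) The element $\pi$ acts as a nontrivial involution that commutes with $\omega$. So $\pi u=u(1+cu^m+\cdots)\in u\,k[[u^3]]$, with $c\ne0$ and $m$ a positive multiple of 3. If $m\ge4$, then $\pi-1$ is injective on $B$ by (1), which contradicts $(\pi-1)^2=0$. Hence
$$\pi x=x+cx^{-2}+O(x^{-5}).$$
Each $a\in\{\mathbf i,\mathbf j,\mathbf k\}$ acts by $x\mapsto x+b$ with $b\neq0$, so
$$a\pi x-\pi ax=cb^2x^{-4}+O(x^{-5}).$$
Thus $[a,\pi]u/u-1$ has valuation exactly 5. Now apply Lemma 2.

(b) Lemma 2 gives the claim for $H^1$. The group $C_3$ acts trivially on $H^3(N,\mathbb F_2)=\mathbb F_2$, so the rest follows from Poincaré duality (L).

(c) By its definition, $\xi$ has weight $\pm5\not\equiv0\pmod 3$. Extend it to a basis $\xi,\xi',z$ of $H^1$, with $\xi'$ of the opposite weight and $z$ of weight 0.

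We claim that $\xi z\ne0$. Otherwise there is a homomorphism $\rho$ from $N$ to the upper unitriangular $3\times3$ matrices over $k$, with superdiagonal $(\xi,z)$. That group has exponent 4, so $\rho$ kills $N_7$.

Let $g_0\in N_4$ be the product in Lemma 2. It spans the $C_3$-invariants of $N/N_5$, so $\xi(g_0)=0$ and $z(g_0)\ne0$. If $\xi(g)\ne0$, then $\rho(g)$ and $\rho(g_0)$ do not commute. But $[g,g_0]\in N_7$. This contradiction proves the claim.

By duality and weights, $\xi z\xi'\ne0$. In particular $\xi z$ and $\xi\xi'$ are nonzero, and they have different weights. This gives the three bounds. ∎

## 3. Frobenius and the Cartier operator

Call a $G$-module killed by 2 *acyclic* if its cohomology vanishes in all degrees for each of $\Gamma$, $\Gamma'$, $G$ and $\mathbb S$. For a finite module $M$ it suffices to check $\Gamma$. This follows from the Hochschild–Serre spectral sequence and, for $\mathbb S$, from $H^q(\{\pm1\},M)\cong M$. Acyclicity is preserved by extensions, by increasing unions of discrete modules, and by limits of towers of surjections of profinite modules.

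Filter $B$ by the $G$-submodules $B_n=u^{8n}k[[u^2]]\,du$, for $n\in\mathbb Z$.

**Proposition 5.** *The modules $B_0$ and $B/B_0$ are acyclic.*

*Proof.* It suffices to show that $H^*(\Gamma,B_{3a}/B_{3a+3})=0$ for every integer $a$. Let $P_n=B_n/B_{n+1}$. By (1) and Lemma 4(a), $N$ acts trivially on $P_n$.

*The graded pieces.* The space $P_n$ has basis
$$\{1,x^2,x^4,x^6\}\cdot(x^4+x)^{-2n-2}dx .$$
Evaluation on $k$ identifies the span of $1,x^2,x^4,x^6$ with the permutation module $\mathrm{Map}(k,k)=\mathrm{Ind}_{C_3}^{A_4}k$. The last factor is translation invariant and has weight $-2n-1\equiv n-1$. So $P_n$ is induced from the character of $C_3$ of weight $n-1$. In particular it is projective over $k[A_4]$.

By Shapiro's lemma, $H^q(\Gamma,P_n)$ is the part of $H^q(N,k)$ of weight $1-n$. By Lemma 4(b), its dimension is as follows, and it vanishes for $q>3$.

| | $q=0$ | $q=1$ | $q=2$ | $q=3$ |
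|---|---|---|---|---|
| $n\equiv1 \pmod 3$ | 1 | 1 | 1 | 1 |
| $n\not\equiv1 \pmod 3$ | 0 | 1 | 1 | 0 |

*The connecting maps.* For $L=N$ or $\Gamma$, the filtration gives complexes
$$0\to H^0(L,P_n)\to H^1(L,P_{n+1})\to H^2(L,P_{n+2})\to H^3(L,P_{n+3})\to0.\tag{2}$$
We show that they are exact.

For $L=N$, the terms are $H^q(N,k)\otimes P_{n+q}$, of dimensions $4,12,12,4$. Each map is cup product with the class $g\mapsto g-1$ in $H^1(N,\mathrm{Hom}(P_m,P_{m+1}))$. Use the bases $u^{8m+2i}du$, for $0\le i\le3$. By (1), this class is a triangular $4\times4$ matrix with $\xi$ on the diagonal. By Lemma 4(c), the three maps have ranks at least $4,8,4$. So (2) is exact for $N$.

This exact complex is bounded and consists of projective $k[A_4]$-modules, so it splits. Its complex of $A_4$-invariants is therefore exact. By Hochschild–Serre, that complex is (2) for $\Gamma$.

*Conclusion.* Take $L=\Gamma$. By the table, the first and third connecting maps in (2) are isomorphisms when $n\equiv1$. The second is an isomorphism when $n\not\equiv1$. So the connecting maps
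$$H^q(\Gamma,P_{3a})\to H^{q+1}(\Gamma,P_{3a+1})\quad(q=1,2),$$
$$H^q(\Gamma,P_{3a+1})\to H^{q+1}(\Gamma,P_{3a+2})\quad(q=0,1)$$
are isomorphisms. They cancel all eight classes in the spectral sequence of the filtered module $B_{3a}/B_{3a+3}$. ∎

Let $Q=u^{-3}A/uA$. It has basis $1,x,x^2,x^3$, and $N$ acts trivially on it by Lemma 4(a). Thus
$$Q\cong\mathrm{Map}(k,k)=\mathrm{Ind}_{N\rtimes C_3}^{\Gamma}k.$$

**Theorem 6.** *The modules $uA$ and $K/u^{-3}A$ are acyclic. Hence $H^*(L,K)\cong H^*(L,u^{-3}A)\cong H^*(L,Q)$ for $L=\Gamma,\Gamma',G$. In particular,*
$$H^*(\Gamma,K)\cong H^*(N,k)^{C_3}$$
*is one-dimensional in degrees $0,1,2,3$ and zero otherwise. Under this isomorphism, the map $H^*(\Gamma,k)\to H^*(\Gamma,K)$ is restriction to $N$.*

*Proof.* Filter $uA$ by its images $u^{2^n}k[[u^{2^n}]]$ under the powers of Frobenius. This filtration is complete. As an $\mathbb F_2[G]$-module, each graded piece is isomorphic to $uA/u^2k[[u^2]]$, which $d$ identifies with $B_0$. So $uA$ is acyclic.

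By Lemma 3, multiplication by $\vartheta$ identifies $K/u^{-3}A$ with the discrete module $M=(K\,du)/(A\,du/u)$. The Cartier operator
$$\mathcal C\Big(\sum a_nu^n\,\frac{du}u\Big)=\sum a_{2n}^{1/2}u^n\,\frac{du}u$$
does not depend on the uniformizer, so it commutes with $G$. On $M$ it is surjective and locally nilpotent, with kernel $B/B_0$. By Proposition 5 it is bijective on the cohomology of $M$. It is also locally nilpotent there, because a cochain takes finitely many values. So that cohomology is zero.

The remaining statements follow from Shapiro's lemma and Lemma 4(b). ∎

## 4. The character χ

We apply (B) to $G$. Involutions of $G$ lift to square roots of $-1$ in $D$. The lifts of two distinct commuting involutions anticommute, since commuting lifts would lie in a field. Only multiples of $\mathbf k$ anticommute with both $\mathbf i$ and $\mathbf j$.

By Skolem–Noether, every nontrivial elementary abelian 2-subgroup of $G$ is therefore $D^\times$-conjugate to $\langle\mathbf i\rangle/\pm1$ or to $Q_8/\pm1$. Every proper inclusion of such subgroups is conjugate to the inclusion between these two. Since $\varpi$ normalizes both and $D^\times=\mathbb S\cdot\varpi^{\mathbb Z}$, the same is true for conjugacy in $G$.

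So $\Delta$ is a profinite graph with vertices $G/H_1\sqcup G/H_2$ and edges $G/(H_1\cap H_2)$, where the two normalizers are
$$H_1=(\mathbb Z_2[\mathbf i]^\times\cdot\{1,\mathbf j\})/\pm1,\qquad H_2=(\mathbb Z_2^\times\cdot G_{24})/\pm1 .$$
For $H_2$, note that $G_{24}$ and $\varpi$ generate $\mathrm{Aut}(Q_8)\cong S_4$, and that odd permutations come from elements of odd valuation. The groups $H_1$ and $H_2$ have dimensions 2 and 1. **The character $\chi$ vanishes on both**, because a unit $a^2+b^2$ of $\mathbb Z_2$ is 1 modulo 4.

For a closed subgroup $L\subset G$ and a discrete 2-primary $L$-module $M$, let $\mathcal H^*(L,M)$ be the hypercohomology of $L$ in the complex
$$M\to C(G/H_1\sqcup G/H_2,M)\to C(G/(H_1\cap H_2),M),$$
placed in degrees $0,1,2$. Here $C$ denotes locally constant functions. There is a long exact sequence
$$\cdots\to\mathcal H^n(L,M)\to H^n(L,M)\to H^n_L(\Delta,M)\to\mathcal H^{n+1}(L,M)\to\cdots .$$
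Let $Z=\mathbb Z_2^\times/\pm1\subset G$.

**Lemma 7.** *Let $(L,U,d)$ be $(G,N\times Z,4)$ or $(\Gamma',N,3)$. Then $\mathcal H^n(L,M)=0$ for $n>d$, and corestriction*
$$H^d(U,M)\cong\mathcal H^d(U,M)\to\mathcal H^d(L,M)$$
*is surjective.*

*Proof.* The subgroup $N\times Z$ is open in $G$, and $Z$ acts trivially on $\Delta$. So in both cases $U$ has finitely many orbits on $\Delta$. Its stabilizers are torsion-free, of dimension at most $d-2$ for vertices and $d-3$ for edges. By (L), $H^n_U(\Delta,M)=0$ for $n>d-2$. Thus $\mathcal H^n(U,M)\cong H^n(U,M)$ for $n\ge d$, and this vanishes for $n>d$.

All finite subgroups of $G$ lie in $\Gamma'$, so (B) applies to both groups $L$ with the same $\Delta$. It gives $\mathcal H^{n}(L,-)=0$ for large $n$. If $\mathcal H^{n+1}(L,-)=0$, then the surjection $\mathrm{Ind}_U^LM\to M$ and Shapiro's lemma show that corestriction $\mathcal H^n(U,M)\to\mathcal H^n(L,M)$ is onto. Descending induction on $n$ finishes the proof. ∎

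Write $\mathbf BL$ for the bar construction, and define a pointed simplicial profinite set
$$X=\mathbf BG/(\mathbf BH_1\cup\mathbf BH_2),\qquad X_n=G^n/(H_1^n\cup H_2^n).$$
The quotient collapses the indicated closed subset to a point. For trivial coefficients, Shapiro's lemma and Mayer–Vietoris give $\widetilde H^*(X,M)=\mathcal H^*(G,M)$. Since $\chi$ vanishes on $H_1$ and $H_2$, it defines a map $\chi:X\to\mathbf BC_2$.

**Proposition 8.**

(a) *$H^n(X,M)=0$ for $n>4$ and every finite abelian 2-group $M$.*

(b) *The map $\chi^*:H^4(\mathbf BC_2,\mathbb Z/4)\to H^4(X,\mathbb Z/4)$ is zero.*

(c) *$\chi^3=0$ in $H^3(\Gamma',K)$.*

*Proof.* Part (a) is contained in Lemma 7.

(b) Put $H^4(X,\mathbb Z_2)=\lim_mH^4(X,\mathbb Z/2^m)$. By Lemma 7, corestriction factors as
$$H^4(N\times Z,\mathbb Z_2)\twoheadrightarrow H^4(X,\mathbb Z_2)\to H^4(G,\mathbb Z_2).$$
By (L), the first group is a cyclic $\mathbb Z_2$-module and the last is rationally nonzero. Corestriction is rationally onto, so $H^4(X,\mathbb Z_2)\cong\mathbb Z_2$. Hence $\chi^*$ kills the torsion group $H^4(\mathbf BC_2,\mathbb Z_2)$. That group surjects onto $H^4(\mathbf BC_2,\mathbb Z/4)$.

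(c) The class $\chi^3\in H^3(\Gamma',\mathbb F_2)$ comes from $H^3(X,\mathbb F_2)=\mathcal H^3(G,\mathbb F_2)$, and hence from $\mathcal H^3(\Gamma',\mathbb F_2)$. By Lemma 7,
$$\chi^3=\mathrm{cor}_\Gamma^{\Gamma'}\mathrm{cor}_N^\Gamma\,\mu\qquad\text{for some }\mu\in H^3(N,\mathbb F_2)=\mathbb F_2.$$
The restriction of $\mathrm{cor}_N^\Gamma\mu$ to $N$ is $12\mu=0$. By Theorem 6, $\mathrm{cor}_N^\Gamma\mu$ maps to zero in $H^3(\Gamma,K)$. ∎

## 5. The Igusa tower

The group $\mathbb G$ acts on $K_\infty$ and commutes with $\mathrm{Gal}(K_\infty/K)=\mathbb Z_2^\times$. Cohomology with coefficients in $K_\infty$ will mean the colimit of continuous cohomology over the finite subextensions.

**Proposition 9.** *The six classes $\zeta^b\chi^c$, with $0\le b\le1$ and $0\le c\le2$, form a $k$-basis of $H^*(\mathbb S,K_\infty)$. Hence they form an $\mathbb F_2$-basis of $H^*(\mathbb G,K_\infty)$.*

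*Proof.* Let $\gamma=5\in\mathrm{Gal}(K_\infty/K)$, and let $K'$ be its fixed field, which is quadratic over $K$. The operator $\gamma-1$ is locally nilpotent on $K_\infty$, and it is surjective by the normal basis theorem.

The element $-1\in\mathbb S$ acts on $K_\infty$ as the Galois element $-1$. So $K'$ is free of rank one over the group ring $K[\{\pm1\}]$. By Hochschild–Serre, inflation gives
$$H^*(G,K)\cong H^*(\mathbb S,K'),\qquad H^*(\Gamma,K)\cong H^*(SL,K').$$
We obtain a long exact sequence of $H^*(G,K)$-modules
$$\cdots\to H^n(G,K)\xrightarrow{\rho}H^n(\mathbb S,K_\infty)\xrightarrow{\gamma-1}H^n(\mathbb S,K_\infty)\xrightarrow{\partial}H^{n+1}(G,K)\to\cdots\tag{3}$$
and a compatible one for $\Gamma$ and $SL$. Put $\theta=\partial(1)\in H^1(G,K)$.

*Step 1: $\theta$ is nonzero on $\Gamma$.* By Theorem 6, $K^{SL}=k$. So an $SL$-invariant element of $K_\infty$ has its minimal polynomial over $K$ defined over $k$. It lies in $k$, because $K_\infty/K$ is totally ramified. Thus $\gamma-1$ is zero on $H^0(SL,K_\infty)=k$, and $\partial(1)\ne0$ in $H^1(\Gamma,K)$.

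*Step 2: the group $\Gamma'$.* Write $h^n=H^n(\Gamma',K)$, and consider the Gysin sequence of the index 2 subgroup $\Gamma$:
$$h^{n-1}\xrightarrow{\chi}h^n\xrightarrow{\mathrm{res}}H^n(\Gamma,K)\xrightarrow{\mathrm{cor}}h^n\xrightarrow{\chi}h^{n+1}.$$
By Theorem 6 and Step 1, restriction is onto in degrees 0 and 1. Hence $h^1$ has basis $\chi,\theta$, and the classes $\chi^2,\chi\theta$ are independent.

By Proposition 8(c), $\chi$ kills $\chi^2$. So corestriction maps the line $H^2(\Gamma,K)$ isomorphically onto $k\chi^2$. It follows that $h^2=\chi h^1$ and that $\chi^2\theta\ne0$.

Since $\chi$ also kills $\chi^2\theta$, the same argument gives $h^3=\chi h^2$. For $n\geq4$ we get $h^n=\chi h^{n-1}=0$. Thus $h^*$ has basis $\chi^c,\theta\chi^c$, with $0\le c\le2$.

*Step 3: the group $G$.* These classes all extend to $G$. Apply Hochschild–Serre to $G/\Gamma'\cong\mathbb Z_2$; by Theorem 6 we may use the finite coefficients $Q$. We find that $H^*(G,K)$ has basis $\mathcal B\cup\theta\mathcal B$, where $\mathcal B$ is the set of six classes in the statement.

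*Step 4: passing to $K_\infty$.* Let $M=H^*(\mathbb S,K_\infty)$. In (3) we have $\partial\rho(b)=\theta b$, and so $\rho(\theta b)=0$. Hence $\rho(\mathcal B)$ is a basis of $\mathrm{im}\,\rho=\ker(\gamma-1)$, and $\partial$ is injective on this subspace.

Since $\ker\partial=(\gamma-1)M$, the operator $\gamma-1$ is injective on $(\gamma-1)M$. It is also locally nilpotent. Therefore $(\gamma-1)M=0$, and $\rho(\mathcal B)$ is a basis of $M$. ∎

## 6. Proof of Theorem 1

### Part (a)

For a profinite set $T=\lim T_i$, put $S^T=\mathrm{colim}\prod_{T_i}S^0$. This is a filtered colimit of étale $E_\infty$-rings, and $\pi_*(S^T\wedge Y)=C(T,\pi_*Y)$. The cosimplicial spectrum $S^{X_\bullet}\wedge V(0)$ has a spectral sequence with
$$E_2^{s,t}=H^s(X,\pi_tV(0)).$$

We first show that $\chi\in E_2^{1,0}$ is a permanent cycle here. It is the image of the generator $w\in H^1(\mathbf BC_2,\mathbb F_2)$ in the Atiyah–Hirzebruch spectral sequence for $V(0)^*(\mathbb{RP}^\infty)$.

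- The top cell of the parallelizable manifold $\mathbb{RP}^3$ splits off stably. So $w|_{\mathbb{RP}^3}$ is represented by a stable map $\mathbb{RP}^3\to\mathbb{RP}^2=\Sigma V(0)$. Restriction to $\mathbb{RP}^3$ is injective on $H^3$, so $d_2w=0$ and hence $d_2\chi=0$.
- Since $\pi_2V(0)=\mathbb Z/4$, the class $d_3\chi$ is represented by an element of $\chi^*H^4(\mathbf BC_2,\mathbb Z/4)$. This group is zero by Proposition 8(b).
- All later differentials on $\chi$ have zero target, by Proposition 8(a).

We now transport this to $R$. Let $\mathcal E_1^\bullet$ be the cosimplicial ring obtained from $\mathcal E^\bullet$ by inverting the idempotents of the open and closed subsets $\mathbb S^n\subset\mathbb G^n$. Then $\pi_*\mathcal E_1^\bullet=C^\bullet(\mathbb S,E_*)$. Let $\Lambda\simeq S^0_{(2)}\vee S^0_{(2)}$ be the étale $S^0_{(2)}$-algebra with $\pi_0\Lambda=\mathbb Z_{(2)}[\mu_3]\subset W$.

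The mapping spaces in (E) are discrete. So the evident maps of cosimplicial rings on $\pi_0$ lift uniquely to maps of cosimplicial $E_\infty$-rings
$$S^{X_\bullet}\to\mathcal E_1^\bullet,\qquad\Lambda\to\mathcal E_1^\bullet .$$
The first shows that $\chi$ is a permanent cycle for $\mathcal E_1^\bullet\wedge V(0)$. The second gives a map
$$(\mathcal E^\bullet\vee\mathcal E^\bullet)\wedge V(0)\simeq\Lambda\wedge\mathcal E^\bullet\wedge V(0)\to\mathcal E_1^\bullet\wedge V(0),$$
which is an isomorphism on $E_2$-terms by Galois descent. So $\chi$ is a permanent cycle for $\mathcal E^\bullet\wedge V(0)$. By (D), it detects a class $y$. ∎

### Part (b)

The $\mathbb S$-module $E_0/W$ is 2-adically complete, and its 2-adic graded pieces are $A/k\cong uA$. So Theorem 6 gives the chromatic vanishing theorem
$$H^*(\mathbb S,W)\cong H^*(\mathbb S,E_0).$$
The central element $3\in\mathbb S$ acts on $E_{2t}$ by $3^{\pm t}$, and it acts trivially on cohomology. So $H^*(\mathbb S,E_{2t})$ is torsion for $t\ne0$.

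By (L) and Galois descent, $E_2(S^0)\otimes\mathbb Q$ consists of one copy of $\mathbb Q_2$ in each of the bidegrees $(s,0)$, for $s=0,1,3,4$. No differential is possible, and the vanishing line in (D) gives (b). The classes $1$ and $\zeta$ are rational generators in degrees $0$ and $-1$. ∎

### Part (c)

Let $f_1$ be the restriction of $f$ to
$$F=S^0\vee S^{-1}\vee\Sigma^{-2}V(0)\vee\Sigma^{-3}V(0).$$
We first show that $f_1$ is a $K(1)$-equivalence. Apply (D) to $K(1)=KU\wedge V(0)$.

By Landweber exactness, $KU_*\mathcal E^n$ is even. Moreover $KU_0\mathcal E^n$ is the flat $\pi_0\mathcal E^n$-algebra that classifies isomorphisms between $\widehat{\mathbb G}_m$ and the formal group of $\mathcal E^n$. Therefore
$$K(1)_0\mathcal E^n=K_\infty\otimes_AC^n(\mathbb G,A).$$
Since $\mathbb G$ is compact, this is the group of continuous cochains with values in some finite subextension of $K_\infty/K$. By Proposition 9, the six classes $\zeta^b\chi^c$ form a basis of $E_2(K(1))$ over $K(1)_*$.

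The image of $\pi_*(f_1\wedge V(0))$ contains $1$, $y$, the Bockstein $\beta y$, and their products with $\zeta$. By the geometric boundary theorem, $\beta y$ is detected by $\mathrm{Sq}^1\chi=\chi^2$. Push these six classes forward along $V(0)\to KU\wedge V(0)$. We obtain classes in the image of $K(1)_*f_1$ that represent the six basis elements.

So the spectral sequence collapses, $K(1)_*R$ has dimension 6, and $K(1)_*f_1$ is onto. Since $K(1)_*F$ also has dimension 6, we conclude that
$$L_{K(1)}F\simeq L_{K(1)}R .$$

In particular, $\pi_{-3}L_{K(1)}R$ and $\pi_{-4}L_{K(1)}R$ are finite. Choose $a$ so that $2^a$ kills both. Then
$$(2^ae_3,2^ae_4):S_2^{-3}\vee S_2^{-4}\to L_1R$$
lifts to the fibre of $L_1R\to L_{K(1)}R$. That fibre is rational, by the fracture square. So the map factors through $L_0(S_2^{-3}\vee S_2^{-4})$, which is the factorization promised after Theorem 1.

Define $\Phi$ on the rational summands to be this factorization precomposed with $2^{-a}$. On the other summands define it to be $L_1f$. Then $L_0\Phi=L_0f$, which is an equivalence by (b). The rational summands are $K(1)$-acyclic, so $\Phi$ is also a $K(1)$-equivalence. Its source and target are $L_1$-local, so $\Phi$ is an equivalence. ∎

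## References

[B1] A. Beaudry, *The algebraic duality resolution at p = 2*, Algebr. Geom. Topol. 15 (2015).

[B2] A. Beaudry, *Towards the homotopy of the K(2)-local Moore spectrum at p = 2*, Adv. Math. 306 (2017).

[B3] A. Beaudry, *The chromatic splitting conjecture at n = p = 2*, Geom. Topol. 21 (2017), 3213–3230.

[BG] I. Bobkova and P. Goerss, *Topological resolutions in K(2)-local homotopy theory at the prime 2*, J. Topol. 11 (2018).

[BGH] A. Beaudry, P. Goerss and H.-W. Henn, *Chromatic splitting for the K(2)-local sphere at p = 2*, Geom. Topol. 26 (2022), 377–476.

[BMR+] T. Barthel, L. Mann, R. Ray, T. Schlank, A. Senger, J. Weinstein and X. Zhou, *On the chromatic splitting conjecture in coheight 1*, arXiv:2611.27879.

[BSSW] T. Barthel, T. Schlank, N. Stapleton and J. Weinstein, *On the rationalization of the K(n)-local sphere*, arXiv:2402.00960.

[DH] E. Devinatz and M. Hopkins, *Homotopy fixed point spectra for closed subgroups of the Morava stabilizer groups*, Topology 43 (2004), 1–47.

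[GHM] P. Goerss, H.-W. Henn and M. Mahowald, *The rational homotopy of the K(2)-local sphere and the chromatic splitting conjecture for the prime 3 and level 2*, Doc. Math. 19 (2014), 1271–1290.

[Gr] B. Gross, *Ramification in p-adic Lie extensions*, Astérisque 65 (1979).

[KM] N. Katz and B. Mazur, *Arithmetic moduli of elliptic curves*, Princeton University Press, 1985.

[La] M. Lazard, *Groupes analytiques p-adiques*, Publ. Math. IHÉS 26 (1965).

[Lu] J. Lurie, *Higher algebra*, 2017.

[Ma] A. Mathew, *The Galois group of a stable homotopy theory*, Adv. Math. 291 (2016).

[OA] OpenAI, *Filtered chromatic splitting at generic primes*, preprint, September 2026, github.com/openai/math.

[PV] E. Peterson and P. VanKoughnett, *$H^\ast M^1_1$ via Devinatz–Hopkins*, arXiv:2612.13530.

[Sch] C. Scheiderer, *Farrell cohomology and Brown theorems for profinite groups*, Manuscripta Math. 91 (1996), 247–281.

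[Se] J.-P. Serre, *Sur la dimension cohomologique des groupes profinis*, Topology 3 (1965), 413–420.

[To] T. Torii, *Comparison of Morava E-theories*, arXiv:0901.3396.
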